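# Effective Lagrangians to All Orders for Ferromagnets and Antiferromagnets in Crystalline Solids

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the independent couplings of the spin wave effective lagrangian of any collinear crystalline magnet, to all orders in derivatives. Spin-orbit anisotropies and external electromagnetic fields are included. We prove a closed formula for the number of couplings left after integration by parts and field redefinitions, and a unique normal form for the exchange lagrangian. In 90 of the 122 symmetry classes this number falls below the one obtained from dispersion corrections and on-shell contact vertices, and we identify all the missing relations. For Cr₂O₃ the first of them occurs at next to leading order, where 19 exchange couplings remain. There are 180 at the following order.

PACS: 11.30.Qc, 12.39.Fe, 75.30.Ds, 75.50.Ee

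## 1 Introduction

When a continuous symmetry is spontaneously broken, the long distance dynamics belongs to the Goldstone modes. Their lagrangian is fixed by symmetry up to a finite number of constants at each order in derivatives [1, 2]. For a collinear magnet the breaking pattern is $SU(2)\to U(1)$ and the Goldstone modes are the spin waves. The predictive power of the theory depends on how many of the constants are independent.

Román and Soto [3] showed how the space group enters this construction. They worked out the group $R\bar3c$ to next to leading order, with spin-orbit and electromagnetic couplings. Their exchange lagrangian at $O(p^4)$ has 13 terms for the ferromagnet and 24 for the antiferromagnet, with no use made of field redefinitions. General cosets were later treated at lowest order in ref. [4], and up to four derivatives in ref. [5], where the explicit lists assume rotational invariance. The symmetry of exchange magnets is now usually described by spin groups [6], and the term which splits the magnons of an altermagnet has been identified [7].

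Counting to all orders has been developed in particle physics, by means of Hilbert series. The works closest to ours are refs. [8, 9], on Lorentz invariant Goldstone theories (see [10] for non-relativistic matter fields). There the count is a main term, which we take over, plus a correction due to conserved currents. That this correction stops at four derivatives is stated in [8, 9] as a conjecture.

In a crystal the correction needs particular care. Free spin waves have infinitely many conserved currents. Rotational invariance together with time reversal makes them irrelevant to the count, but a finite point group in general does not. We shall see that each such current, when broken by the interaction, makes one four-magnon vertex redundant although this vertex does not vanish on shell. We determine all conserved currents of the interacting theory, and thereby obtain the exact count for every space group and every order.

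The paper is organised as follows. Section 2 introduces the fields and symmetries, and section 3 states the general results. Sections 4 and 5 apply them to ferromagnets and antiferromagnets, and section 6 to spin-orbit and electromagnetic couplings. Section 7 contains a discussion. Appendices A and B determine the conserved currents, and Appendices C and D complete the proofs.

## 2 Fields and Crystal Symmetries

### 2.1 Internal symmetry

We use the unit vector $n(x)$ along the magnetisation, or staggered magnetisation, in three space dimensions. Let $n_\mu=\partial_\mu n$, and let $\nabla_\mu$ be $\partial_\mu$ followed by projection on the plane orthogonal to $n$. The building blocks are the tangent vectors

$$n_I=\nabla_{(\mu_1}\cdots\nabla_{\mu_{k-1}}n_{\mu_k)},\qquad k\ge1 .\tag{2.1}$$

Their two circular components correspond to the fields $a^\pm_\mu$ of [3] and their covariant derivatives. We also write

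$$g_{\mu\nu}=n_\mu\cdot n_\nu,\qquad \omega_{\mu\nu}=n\cdot(n_\mu\times n_\nu).\tag{2.2}$$

A *density* is a real polynomial, with constant coefficients, in $n$, an external field strength $F_{\mu\nu}$ and their derivatives. The constraints $n^2=1$ and $dF=0$ are understood. We call $\mathcal O$ the algebra of densities, and write $\simeq$ for equality up to $\partial_\mu J^\mu$ with $J^\mu\in\mathcal O$.

Under spin rotations $\mathcal O$ splits into multiplets of rank $\ell=0,1,2,\dots$ The *exchange sector* consists of the terms with $\ell=0$ and no $F$.

### 2.2 Space-time symmetries

In the continuum an element of the space group acts through its point operation $R$ and a sign $\epsilon$, which is $-1$ if it exchanges sites of opposite magnetisation [3]. The pairs $(R,\epsilon)$ form a finite group $\Gamma$. There are 122 such groups, in correspondence with the magnetic point groups. The 32 with $\epsilon\equiv1$ describe ferromagnets. The other 90 describe antiferromagnets, among which we include the altermagnets.

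Together with time reversal ($\tau=-1$) we have

$$n(t,\mathbf x)\to\sigma\,n(\tau t,R^{-1}\mathbf x),\qquad \sigma=\epsilon\tau,\qquad\tau=\pm1 .\tag{2.3}$$

The field $F$ transforms as a tensor times $\tau$. Without spin-orbit coupling the symmetry group $\mathcal G$ consists of (2.3) and all spin rotations. With spin-orbit coupling it consists of (2.3) accompanied by the spin rotation $(\det R)R$.

## 3 Construction of the Minimal Lagrangian

### 3.1 Power counting

The lowest order lagrangians of the ferromagnet (F) and antiferromagnet (AF) are

$$\mathcal L_2=\Sigma\,a_0-\tfrac12G^{ij}g_{ij}\quad\text{(F)},\qquad \mathcal L_2=\tfrac12G^0g_{00}-\tfrac12G^{ij}g_{ij}\quad\text{(AF)}.\tag{3.1}$$

Here $a$ is the Berry connexion, $da=\omega$. We assume $\Sigma\neq0$, $G^0>0$ and $G^{ij}$ positive definite.

The Berry term is the only term we admit that is not a density. Of the other topological terms in [3], $a_i$ is odd under time reversal, and $a\wedge da$ vanishes locally because it comes from a three-form on a surface. Terms containing the bare electromagnetic potential are not considered.

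We give weight 1 to $\partial_i$ and weight $\zeta$ to $\partial_0$, with $\zeta=2$ (F) or $\zeta=1$ (AF). The weight of $F_{\mu\nu}$ is that of $\partial_\mu\partial_\nu$. The rank and the number of factors $F$ are recorded separately, so any size can be assigned to them afterwards.

The Euler-Lagrange expression $\mathcal E$ of (3.1) is a tangent vector of weight 2. The equation $\mathcal E=0$ can be solved for $\partial_0n$ (F) or $\partial_0^2n$ (AF). Let $\mathcal A$ be the quotient of $\mathcal O$ by $\mathcal E$ and its derivatives. It is generated by $F$ with its derivatives, and by the Cauchy data $n$ (F) or $n,n_0$ (AF) with their space derivatives. The space we wish to determine is

$$V=\mathcal A\,/\,\{\partial_\mu J^\mu\}.\tag{3.2}$$

### 3.2 Normal form

Consider a $\mathcal G$-invariant lagrangian $\mathcal L=\mathcal L_2+\sum_{k\ge1}\eta^k\mathcal L^{(k)}$, where $\mathcal L^{(k)}\in\mathcal O$ and $\eta$ counts the order of the expansion. A *field redefinition* is the formal flow of $\delta n=\sum_{k\ge1}\eta^k\xi_k$, where the $\xi_k$ are $\mathcal G$-covariant tangent vectors with components in $\mathcal O$. Choose invariant densities representing a basis of the invariant subspace $V^{\mathcal G}$.

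**(I)** *A field redefinition brings every $\mathcal L^{(k)}$, up to a divergence, into the span of the chosen densities. In the exchange sector the resulting coefficients are unique. With spin-orbit and electromagnetic terms they are unique whenever the point group leaves no polar or axial vector invariant, as is the case for $\bar3m$.*

The first sentence is the usual elimination of terms by the equation of motion. Uniqueness, proved in Appendix D, ensures that redefinitions of different orders cannot be combined to remove anything further.

### 3.3 Generating function

Let $q$ count the weight and $u$ the number of factors $F$. For a transformation (2.3) define

$$\sum_{j=0}^4e_jx^j=(1+x\tau q^\zeta)\det(1+xqR),\qquad P=1-e_1+e_2-e_3+e_4,\tag{3.3}$$

$$f=\frac1{\det(1-qR)}-1\quad\text{(F)},\qquad f=\frac{1+\tau q}{\det(1-qR)}-1\quad\text{(AF)}.\tag{3.4}$$

A superscript $[k]$ denotes the substitution $(q,\tau,R)\to(q^k,\tau^k,R^k)$. We set

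$$\sum_{r\ge0}s_rx^r=\exp\sum_{k\ge1}\frac{x^k}{k}f^{[k]},\qquad Y=\exp\sum_{k\ge1}\frac{u^k}k\Big(\tau\,\frac{e_2-e_3+e_4}{P}\Big)^{[k]},\tag{3.5}$$

$$Z_\ell=\sum_{|r-r'|\le\ell}s_rs_{r'}\quad(\sigma=+1),\qquad Z_\ell=(-1)^\ell\sum_rs_r^{[2]}\quad(\sigma=-1).\tag{3.6}$$

**(II)** *The graded trace of (2.3) on the multiplicity space of rank $\ell$ in $V$ is*

$$\boxed{\ \chi_\ell=P\,Z_\ell\,Y+\delta_{\ell0}\Big[1-P+(\sigma+\tau u)(e_3-e_4)+q^2\theta\Big]+\delta_{\ell1}\,q^2\ }\tag{3.7}$$

*with $\theta=\tau q^2$ (F) and $\theta=e_1$ (AF). Hence the invariant couplings of rank $\ell$ are counted by*

$$N_\ell(q,u)=\frac1{2|\Gamma|}\sum_{(R,\epsilon)\in\Gamma}\ \sum_{\tau=\pm1}\frac{\sin(\ell+\frac12)\alpha}{\sin\frac12\alpha}\ \chi_\ell,\tag{3.8}$$

*where $\alpha$ is the angle of the rotation $(\det R)R$. The exchange sector is counted by $N_0(q,0)$.*

The first term of (3.7) is the analogue of the main term of [8, 9]. The remainder is the exact correction. For the antiferromagnet it has degree four in $q$, as conjectured there for Lorentz scalars.

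### 3.4 Redundant four-magnon vertices

Let us restrict ourselves to the exchange sector. The usual way of finding a basis is to linearise. One replaces (2.1) by ordinary derivatives of a complex field $\psi$, and lists the $U(1)$ neutral polynomials modulo divergences and the free equation of motion. The resulting space $V^{\rm lin}$ consists of dispersion corrections and contact vertices of $4,6,\dots$ magnons.

We label free modes by $p=(p^0,\mathbf k)$, in units where $p^0=\mathbf k^2$ (F) or $p^0=\pm|\mathbf k|$ (AF). The product $p_1\cdot p_2$ means $\mathbf k_1\cdot\mathbf k_2$ (F) or the Minkowski product (AF). A polynomial $\varphi(p)$ is called *admissible* if it has no constant term and, for the ferromagnet, no term linear in $\mathbf k$.

**(III)** *To each admissible $\varphi$ corresponds a four-magnon vertex $W_\varphi$ whose value on shell is proportional to*

$$(p_1\cdot p_2)\,\big[\varphi(p_1)+\varphi(p_2)-\varphi(p_3)-\varphi(p_4)\big].\tag{3.9}$$

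*It is redundant, up to terms with six or more building blocks. There are no other relations: any basis of $V^{\rm lin}/\{W_\varphi\}$, homogeneous in the number of fields, becomes a basis of the exchange sector of $V$ when written in terms of (2.1). The linearised count of invariant couplings exceeds the true one by*

$$D(q)=\sum_{j=3,5,\dots}m_j\,q^{j+2}+\sum_{j=1,3,\dots}\tilde m_j\,q^{j+3}.\tag{3.10}$$

*Here $m_j$ counts the invariant homogeneous polynomials of degree $j$ in $\mathbf k$, and $\tilde m_j$ those which transform with the sign $\epsilon$. The second sum is present only for antiferromagnets.*

Physically, (3.9) is the change of the lowest order amplitude when each one-magnon state is multiplied by a small phase $\varphi(p)$.

The excess $D$ vanishes if and only if $\Gamma$ contains $(-1,+)$, an inversion which preserves the sublattices. Such an element clearly forbids all odd polynomials. For the converse, recall that every character of a finite linear group occurs among the polynomials.

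- If the point group has no inversion, adjoin it and take the character which is trivial on the original group and $-1$ on the inversion. This gives odd invariants, whose degree can be raised by multiplying by $G^{ij}k_ik_j$.
- If inversion occurs only as $(-1,-)$, then $\epsilon$ is a character of the point group, and it occurs in odd degree.

Only 32 of the 122 groups contain $(-1,+)$. Linearisation therefore overcounts for the other 90.

## 4 Minimal Lagrangian for the Ferromagnet

By (3.8) the number of exchange couplings of weight $w$ is the average over $\Gamma$ of

$$c_w(R,\epsilon)=\text{coefficient of }q^w\text{ in }\ \tfrac12\sum_\tau\chi_0\big|_{u=0}.\tag{4.1}$$

For the ferromagnet $c_3=0$ and $c_w(-R)=(-1)^wc_w(R)$. The values on the proper rotations are:

| order of $R$ | 1 | 2 | 3 | 4 | 6 |
|---|---|---|---|---|---|
| $c_4$ | 36 | 8 | 0 | 2 | 2 |
| $c_5$ | 35 | 3 | −1 | −1 | 3 |
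| $c_6$ | 278 | 22 | 2 | −2 | 4 |

For instance, $R=1$ gives $s_2=6q^2+18q^3+51q^4+\cdots$ and $s_3=10q^3+\cdots$. The terms $r=1,2,3$ of (3.6) then contribute $28+195+55$ to $c_6$.

For $R\bar3c$ there are $(36+3\cdot8)/6=10$ couplings at $O(p^4)$ and $(278+3\cdot22+2\cdot2)/6=58$ at $O(p^6)$. With $z=x+iy$ and the axes of [3], a basis at $O(p^4)$ is

$$\begin{gathered}(\partial_3^2n)^2,\quad \partial_3^2n\cdot\partial_z\partial_{\bar z}n,\quad(\partial_z\partial_{\bar z}n)^2,\quad{\rm Re}\,(\partial_3\partial_zn\cdot\partial_z^2n),\\ g_{33}^2,\quad g_{33}g_{z\bar z},\quad g_{z\bar z}^2,\quad|g_{zz}|^2,\quad|g_{3z}|^2,\quad{\rm Re}\,(g_{zz}g_{3z}).\end{gathered}\tag{4.2}$$

Indeed, the first four terms give independent corrections to the dispersion relation. The other six are algebraically distinct, and no four-field current of weight three exists to relate them. Finally, $D=0$ for this group.

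## 5 Minimal Lagrangian for the Antiferromagnet

Now $c_w(-R,-\epsilon)=(-1)^wc_w(R,\epsilon)$. Each entry below gives the values for $\epsilon=+1$ and $\epsilon=-1$.

| order of $R$ | 1 | 2 | 3 | 4 | 6 |
|---|---|---|---|---|---|
| $c_3$ | 6, −6 | 2, −2 | 0, 0 | 0, 0 | 2, −2 |
| $c_4$ | 67, 31 | 11, 15 | 1, 1 | 3, 3 | 11, 3 |
| $c_5$ | 155, −37 | 15, −9 | −1, −1 | 1, −3 | 21, −3 |
| $c_6$ | 844, 152 | 40, 76 | 4, 2 | 2, 2 | 46, 4 |

The two tables give the counts from $O(p^3)$ to $O(p^6)$ for all 122 classes. The row $c_3$ counts the altermagnetic terms $C^{ij}(n\times n_0)\cdot\partial_i\partial_jn$ of [7].

Both Cr₂O₃ and hematite have space group $R\bar3c$, with $\epsilon=-1$ on the twofold axes. They differ in the sign carried by the inversion. Their numbers of couplings are:

| | $p^3$ | $p^4$ | $p^5$ | $p^6$ |
|---|---|---|---|---|
| Cr₂O₃, inversion with $\epsilon=-1$ | 0 | 19 | 0 | 180 |
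| α-Fe₂O₃, inversion with $\epsilon=+1$ | 0 | 15 | 10 | 113 |

For Cr₂O₃ we have $D=q^4+3q^6+\cdots$, so linearisation would give 20 and 183. The twenty terms are (4.2) together with

$$g_{00}^2,\quad g_{00}g_{33},\quad g_{00}g_{z\bar z},\quad g_{03}^2,\quad|g_{0z}|^2,\tag{5.1}$$

$$\omega_{03}g_{00},\quad\omega_{03}g_{33},\quad\omega_{03}g_{z\bar z},\quad{\rm Re}\,(\omega_{0z}g_{3\bar z}),\quad{\rm Re}\,(\omega_{0z}g_{zz}).\tag{5.2}$$

Let us obtain the relation among them directly. It corresponds to $\varphi=p^0k^3$, that is, to the redefinition $\xi=n\times\partial_0\partial_3n$.

We raise indices with the tensor ${\rm diag}(1,-v^2,-v^2,-v_3^2)$ defined by $\mathcal L_2$, and put $\Omega(X,X')=n\cdot(X\times X')$. On the sphere $\nabla_\mu n_\nu=\nabla_\nu n_\mu$ and $[\nabla_\mu,\nabla_\nu]X=(n_\nu\cdot X)n_\mu-(n_\mu\cdot X)n_\nu$. Two integrations by parts give

$$\Omega(\nabla_\alpha n_\beta,\nabla^\mu n_\mu)\simeq-\Omega(\nabla^\mu\nabla_\alpha n_\beta,n_\mu)\simeq\Omega(\nabla_\beta n^\mu,\nabla_\alpha n_\mu)+\omega_{\alpha\mu}\,g^\mu{}_\beta .\tag{5.3}$$

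The left hand side is symmetric in $\alpha,\beta$, and the first term on the right is antisymmetric. We symmetrise, set $(\alpha,\beta)=(0,3)$, and use the identity $\omega_{03}n_a+\omega_{3a}n_0+\omega_{a0}n_3=0$ for coplanar vectors. With $a$ summed over $1,2$,

$$\omega_{03}\big(g_{00}+v_3^2g_{33}-v^2g_{aa}\big)+2v^2\omega_{0a}g_{3a}\simeq-2\,(n\times\partial_0\partial_3n)\cdot\nabla^\mu n_\mu .\tag{5.4}$$

The right hand side is proportional to $\xi\cdot\mathcal E$. A minimal lagrangian for Cr₂O₃ at $O(p^4)$ therefore consists of (4.2), (5.1) and the last four terms of (5.2).

## 6 Spin-orbit and Electromagnetic Couplings

Once the spin-orbit and local dipolar sources of [3] take their constant values, any term built from them is an invariant density. Such terms are therefore counted by (3.8), with different products of sources which give the same function of $n$ counted once.

As an example take $\ell=1$, weight two and no $F$. In both cases (3.7) gives $\sigma$ times the coefficient of $q^2$ in $f$. The corresponding densities are $n\,g_{ij}$ (F) and the traceless part of $n\,g_{\mu\nu}$ (AF). Time reversal removes all of them for the ferromagnet. For Cr₂O₃ a single invariant is left,

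$$n^1g_{02}-n^2g_{01}.\tag{6.1}$$

Ref. [3] lists four terms of this kind. Two are of the form $n\,\omega_{\mu\nu}=\frac12\partial_\mu(n\times n_\nu)-\frac12\partial_\nu(n\times n_\mu)$, and the other two are proportional to each other, in agreement with our count.

Electromagnetic couplings with $r$ field strengths are counted by the coefficient of $u^r$. This includes derivatives of the fields, and terms independent of $n$. The Pauli coupling contributes densities with $\ell\ge1$. Its time dependent $SU(2)$ invariance [3] relates some coefficients when spin-orbit coupling is neglected, and we have not imposed these relations.

## 7 Summary and Discussion

We have extended the construction of [3] from one space group at next to leading order to all space groups and all orders. The main points are the following.

1. Formula (3.7) is exact. Its correction terms come only from topological currents, spin, energy and, for the antiferromagnet, momentum.
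2. The exchange lagrangian has a unique normal form.
3. Unless an inversion preserves the sublattices, some non-vanishing four-magnon vertices are redundant. They are exactly those in (3.9).

These statements concern local lagrangians and perturbative field redefinitions. Long range dipolar forces and phonons are outside their scope. When off-shell correlators of $n$ are required, the operator $n$ must be transformed along with the lagrangian.

## Appendix A: Closed Forms

Let $H^p$ denote the cohomology of $d=dx^\mu\partial_\mu$ on forms with polynomial coefficients. Then $V=H^4(\mathcal A)$, and we need $H^p(\mathcal A)$ for $p\le3$. Related computations are standard for the variational bicomplex and in local BRST cohomology [11, 12]. We give a direct proof for our class of densities.

**A.1 Linear fields.** In $\nu$ dimensions let $S=\mathbb R[\partial_1,\dots,\partial_\nu]$, and let $\mathfrak m$ be the ideal generated by the $\partial_\mu$. We regard $S$ as the span of a field $\pi$ and its derivatives, and $\mathfrak m$ as the span of the derivatives alone.

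For any $S$-module $N$, the module $S\otimes N$ with the Leibniz action is free, as one sees by filtering by the degree of the first factor. Hence $H^p(S\otimes N)=0$ for $p<\nu$. The exact sequence $0\to\mathfrak m\otimes N\to S\otimes N\to N\to0$ then shows that

$$H^{p-1}(N)\to H^p(\mathfrak m\otimes N),\qquad\beta\mapsto d\pi\wedge\beta,\tag{A.1}$$

is bijective for $p<\nu$ and injective for $p=\nu$.

Now iterate (A.1) and symmetrise over identical fields. For polynomials in derivatives of fields $\pi^a$, the forms in $dx^\mu$ and $d\pi^a$ with constant coefficients give all the cohomology for $p<\nu$, and inject into it for $p=\nu$. Sectors containing a further field which may also appear undifferentiated have a factor $S$, and contribute nothing for $p<\nu$.

**A.2 The sphere.** Consider polynomials in $n$, possibly a second tangent field, and their derivatives. Filter them by the number of factors other than the undifferentiated $n$. This filtration is finite at each weight. On the associated graded complex $d$ is linear over functions of $n$, and at each point of the sphere it is the complex of A.1.

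Let $\mathcal D$ be the subcomplex generated by the $dx^\mu$ and the polynomial differential forms on $S^2$. By A.1 its inclusion is, on graded cohomology, bijective for $p<\nu$ and injective for $p=\nu$. The quotient by $\mathcal D$ thus has no graded cohomology for $p<\nu$, and hence no cohomology there. Consequently

$$H^p=\big[\Lambda(dx)\otimes{\rm span}(1,\omega)\big]^p,\qquad p<\nu .\tag{A.2}$$

**A.3 Null densities.** Let $\rho$ be a density in the Cauchy data, without $F$, whose variational derivative vanishes. If the data depend on an extra coordinate $s$, integration by parts gives $\partial_s\rho=\partial_iK^i$. This defines a closed three-form in four dimensions, to which (A.2) applies. Restricting to fixed $s$, we find that $\rho\,d^3x$ is exact up to a combination of $d^3x$ and $\omega\wedge dx^i$.

We call these four charges topological. They are independent, as integration over periodic configurations shows.

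**A.4 The equation of motion.** Let $\mathcal A_0$ be the part of $\mathcal A$ without $F$, and $H_s^p$ its cohomology under the spatial differential. Splitting forms as $\alpha+dt\wedge\beta$ gives the exact sequence

$$H_s^{p-1}\xrightarrow{\ \partial_0\ }H_s^{p-1}\longrightarrow H^p(\mathcal A_0)\longrightarrow H_s^p\xrightarrow{\ \partial_0\ }H_s^p .\tag{A.3}$$

For $p\le2$, $H^p_s$ is given by (A.2) with $\nu=3$. These classes extend to closed space-time forms, so $\partial_0$ annihilates them. The kernel of $\partial_0$ on $H^3_s$ is the space of conserved charges.

It follows that $H^p(\mathcal A_0)$ for $p\le3$ consists of the forms (A.2) in four dimensions and, for $p=3$, one class for each non-topological conserved charge.

**A.5 The electromagnetic field.** Let $M$ be the span of $F_{\mu\nu}$ and its derivatives. The potential and its derivatives span a free module. Its quotient by $M$ is the span $\mathfrak m$ of the derivatives of a gauge parameter. Combining this exact sequence with (A.1), we find that

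$$H^{p-2}(N)\to H^p(M\otimes N),\qquad\beta\mapsto F\wedge\beta,\tag{A.4}$$

is bijective for $p\le3$. Now $\mathcal A=\mathcal A_0\otimes{\rm Sym}\,M$. For $p\le3$ the sector with one $F$ therefore contains only the classes $F$ and $F\wedge dx^\mu$. Applying (A.4) twice shows that sectors with more factors $F$ contain none.

## Appendix B: Conserved Charges

We prove that the non-topological conserved charges with densities in $\mathcal A_0$ are spanned by the total spin, the energy and, for the antiferromagnet only, the momentum. The method is that of Zakharov and Schulman [13].

Every spin multiplet has a member invariant under rotations about the third axis, so it suffices to consider such charges. We rescale coordinates as in section 3.4 and expand about the north pole.

**B.1 The quartic vertex.** For the ferromagnet take the canonical variable $\psi$ defined by $n^3=1-|\psi|^2$ and $n^1+in^2=\psi\sqrt{2-|\psi|^2}$. Then

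$$H=\int|\partial_i\psi|^2+\tfrac14\big[\psi^2(\partial_i\psi^*)^2+{\rm c.c.}\big]+\cdots\tag{B.1}$$

For the antiferromagnet take $n^1+in^2=\sqrt2\,\psi$, so that

$$\mathcal L_2=\partial_\mu\psi^*\partial^\mu\psi+\tfrac12\,\partial_\mu|\psi|^2\,\partial^\mu|\psi|^2+\cdots\tag{B.2}$$

In canonical variables the quartic hamiltonian $H_4$ is minus the quartic term of (B.2). In both cases the kernel $T$ of $H_4$ is a non-zero multiple of $p_1\cdot p_2$ when $p_1+p_2=p_3+p_4$. For (B.2) this follows from $(p_1-p_3)^2+(p_1-p_4)^2=-2p_1\cdot p_2$.

**B.2 The leading term of a charge.** Dropping a constant, write $Q=Q_2+Q_4+\cdots$. The term $Q_{2r}$ has $r$ modes of $\psi$ and $r$ of $\psi^*$. Its kernel $K_r$ is a polynomial in their labels, restricted by conservation of spatial momentum. Let $\Delta$ denote the sum of a function over the first set of modes minus its sum over the second.

The first non-zero term of $Q$ is conserved by the free motion, so $(\Delta p^0)K_r=0$. For $r\ge2$ the factor $\Delta p^0$ is non-zero on a dense set, which forces $K_r=0$. Thus $Q_2=0$ implies that all terms vanish. The variational derivative of $Q$ is analytic, so it then vanishes identically, and $Q$ is topological by A.3.

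The term $Q_2$ generates a rotation of the phase of each mode at some rate $\varphi(p)$. For the ferromagnet $\varphi=K_1$ is a polynomial. For the antiferromagnet the general quadratic kernel is

$$A+B\,(p^0+p'^0)+B'(p^0-p'^0)+C\,p^0p'^0,$$

with $A,B,B',C$ polynomials in $\mathbf k$. It must vanish for $p'^0=-p^0$, so $B'=0$ and $A=C\mathbf k^2$. The energy has kernel $2(p^0)^2$ and rate $p^0$. Hence $\varphi=K_1/2p^0=B+p^0C$ is again a polynomial.

At fourth order, the kernel of $dQ/dt$ is proportional to

$$(\Delta p^0)\,K_2-(\Delta\varphi)\,T .\tag{B.3}$$

Since $T\neq0$ for generic elastic collisions, conservation requires $\Delta\varphi=0$ for them.

**B.3 The ferromagnet.** The sum $\varphi(\mathbf K+\mathbf k)+\varphi(\mathbf K-\mathbf k)$ must depend on $\mathbf k$ only through $|\mathbf k|$. At second order in $\mathbf k$ this gives $\partial_i\partial_j\varphi=c(\mathbf K)\delta_{ij}$. For $j\ne i$ we have $\partial_ic=\partial_j(\partial_i\partial_j\varphi)=0$. Therefore $\varphi=\alpha+\boldsymbol\beta\cdot\mathbf k+\gamma\mathbf k^2$.

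The first and last terms are removed by subtracting the spin and the energy. By B.2 the remaining charge agrees, order by order, with the conserved functional $\int\psi^*(-i\beta^j\partial_j)\psi$. Its variational derivative is then proportional to $n\times\beta^jn_j$, which is covariant and has weight one. The spin-averaged, weight one part of its density must have the same variational derivative. No spin-invariant density of weight one exists, so $\boldsymbol\beta=0$.

**B.4 The antiferromagnet.** For non-parallel forward null vectors we have $\varphi(p_1)+\varphi(p_2)=\Phi(p_1+p_2)$. The function $\Phi$ is smooth inside the cone, because the sum map is a submersion. Differentiating once in each argument gives $\Phi_{\mu\nu}X_1^\mu X_2^\nu=0$ for $X_i$ tangent to the cone at $p_i$, where $\Phi_{\mu\nu}$ is the Hessian.

In the rest frame $p_{1,2}\propto(1,\pm\mathbf e)$, with $\mathbf e$ an arbitrary unit vector. We make three choices in turn.

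- $X_1$ and $X_2$ spatial and orthogonal to $\mathbf e$ give $\Phi_{ij}=0$.
- $X_1=(1,\mathbf e)$, with $X_2$ as before, gives $\Phi_{0j}=0$.
- $X_{1,2}=(1,\pm\mathbf e)$ give $\Phi_{00}=0$.

Hence $\varphi=\alpha+\beta\cdot p$ on the forward cone. Since $\varphi=B+p^0C$ and $|\mathbf k|$ is not a rational function, the same formula holds on the backward cone. These are the rates of the spin, energy and momentum, which completes the proof.

## Appendix C: Proof of the Counting Formulae

**C.1 Statement (II).** Evaluating densities at the north pole gives the polynomial algebra in $M$ and in the two circular components of the on-shell building blocks. Each circular component has character $f$, and its $r$-th symmetric power has character $s_r$. By A.5 the character of $M$ is $\tau u\,[e_1-(1-P)]/P$, so that of ${\rm Sym}\,M$ is $Y$.

By Frobenius reciprocity, the multiplicity space of rank $\ell$ in $\mathcal A$ is the sum of the sectors of $U(1)$ charge $|m|\le\ell$. This gives the trace $Z_\ell Y$ for $\sigma=+1$.

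The map $n\to-n$ is a reflection fixing the pole, followed by a rotation by $\pi$ about a horizontal axis. It sends $m$ to $-m$, so only $m=0$ contributes to the trace. There the rotation gives $(-1)^\ell$, and the reflection exchanges the two symmetric powers, which gives $s_r^{[2]}$. The trace is again $Z_\ell Y$.

Give $dx^\mu$ the weight opposite to that of $\partial_\mu$, so that $d$ preserves the gradings. The complex is finite dimensional at fixed weight, rank and degree in $F$. Let $h_p$ be $e_4$ times the trace on the rank $\ell$ multiplicity space of $H^p(\mathcal A)$, so that $h_4=\chi_\ell$. The constant $p$-forms have character $e_{4-p}/e_4$, and the Euler characteristic reads

$$h_0-h_1+h_2-h_3+h_4=P\,Z_\ell\,Y.\tag{C.1}$$

The forms $\omega$ and $F$ have characters $\sigma$ and $\tau u$. The Noether current of a generator $X$ satisfies $\partial_\mu J^\mu=X\cdot\mathcal E$, and so contributes $q^2$ times the character of $X$. For $\ell=0$, Appendices A and B give

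$$h_0=e_4,\quad h_1=e_3,\quad h_2=e_2+(\sigma+\tau u)e_4,\quad h_3=e_1+(\sigma+\tau u)e_3+q^2\theta .\tag{C.2}$$

For $\ell\ge1$ the only class with $p\le3$ is the spin current, which gives $h_3=\delta_{\ell1}q^2$. Substitution in (C.1) yields (3.7), and projection on the invariants yields (3.8).

**C.2 Statement (III).** Filter the exchange sector of $\mathcal A$ by the number of building blocks. The associated graded complex is the linearised one. It has the same Euler characteristic, and there is a surjection $V^{\rm lin}\to{\rm gr}\,V$.

The arguments of A.3 and A.4 apply to it, with A.1 in place of A.2 and $i\,d\psi\wedge d\psi^*$ in place of $\omega$. For $p\le3$ its cohomology thus differs from the interacting one only in the non-topological charges. By B.2 these charges are quadratic and are labelled by polynomials $\varphi$. They can be written with differentiated fields exactly when $\varphi$ is admissible.

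By (C.1), the kernel of the surjection therefore has the character of the free charges modulo those which survive the interaction.

Take the free current of $\varphi$ and rewrite it in terms of (2.1). Its divergence in $\mathcal A$ starts with four building blocks, and we define $W_\varphi$ as this leading part. It lies in the kernel by construction. By (B.3) its value on shell is proportional to (3.9), which by B.3 and B.4 vanishes only for the surviving charges. The $W_\varphi$ thus span a space of the dimension just found at each weight, and exhaust the kernel.

Finally, a homogeneous $\varphi$ of degree $j$ gives a relation of weight $j+2$. Its generator $\delta\psi=i\varphi\,\psi$ carries a factor $i^{j+1}$ when written with derivatives. Under (2.3) it therefore transforms as $\sigma^{j+1}$ times the polynomial $\varphi$. Time reversal leaves $\varphi=B(\mathbf k)$ with $B$ odd and, for the antiferromagnet, $\varphi=p^0C(\mathbf k)$ with $C$ odd. The group $\Gamma$ requires $B$ to be invariant and $C$ to transform with $\epsilon$. A linear $B$ is either inadmissible (F) or a surviving charge (AF). This gives (3.10).

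## Appendix D: Proof of the Normal Form

Field redefinitions act on lagrangians modulo divergences by $\delta_\xi\mathcal L\simeq\xi\cdot\mathcal E[\mathcal L]$, where $\mathcal E[\mathcal L]$ is the full Euler-Lagrange expression. This is also consistent for the Berry term, on which two variations close up to a multiple of $\partial_0\Omega(\xi,\xi')$.

**D.1 Existence.** By (3.2) and integration by parts, $\mathcal L^{(k)}\simeq b+\xi\cdot\mathcal E$, with $b$ in the span of the chosen densities. Averaging over $\mathcal G$ makes $\xi$ covariant. The flow of $-\eta^k\xi$ removes the last term and otherwise changes only higher orders. Induction on $k$ gives the normal form.

**D.2 Symmetries of $\mathcal L_2$.** We claim that $\xi\cdot\mathcal E\simeq0$ implies

$$\xi=X+\mathcal M\,\mathcal E,\tag{D.1}$$

where $X$ generates a combination of the charges of Appendix B and $\mathcal M$ is a skew-adjoint differential operator. The argument follows [12].

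Write $\xi\cdot\mathcal E=\partial_\mu J^\mu$. By Appendices A and B, $J^\mu$ is the sum of the Noether current of some $X$, an identically conserved current, and a term $\sum_IB^{\mu I}\cdot\nabla_I\mathcal E$. Here $\nabla_I$ are symmetrised derivatives. For an arbitrary tangent field $\lambda$ define $C^I$ by

$$(\xi-X)\cdot\lambda-\partial_\mu\sum_IB^{\mu I}\cdot\nabla_I\lambda=\sum_IC^I\cdot\nabla_I\lambda .\tag{D.2}$$

Integration by parts gives $\xi-X=\sum_I\nabla_I^\dagger C^I$. Setting $\lambda=\mathcal E$ gives $\sum_IC^I\cdot\nabla_I\mathcal E=0$.

The components $y_a$ of the vectors $\nabla_I\mathcal E$ may be used as independent polynomial coordinates, in place of the building blocks eliminated by the equation of motion. This change of variables is triangular in the weight and the number of time derivatives. For $C^a$ homogeneous of degree $k$ in $y$, differentiating $y_aC^a=0$ gives

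$$(k+1)\,C^b=y_a\Big(\frac{\partial C^b}{\partial y_a}-\frac{\partial C^a}{\partial y_b}\Big).\tag{D.3}$$

Thus $C^I=\sum_JM^{IJ}\nabla_J\mathcal E$ with $M^{IJ}=-(M^{JI})^T$, and (D.1) holds with $\mathcal M=\sum\nabla_I^\dagger M^{IJ}\nabla_J$. If $\xi$ is covariant, averaging over $\mathcal G$ makes $X$ and $\mathcal M$ covariant.

**D.3 Uniqueness.** Suppose that two normal forms $\mathcal L$ and $\mathcal L'$ are related by a redefinition which starts with $\eta^k\xi$. They agree below order $k$, and $\mathcal L'^{(k)}-\mathcal L^{(k)}\simeq\xi\cdot\mathcal E$. The right hand side vanishes in $V$, where the chosen densities are independent. Hence $\mathcal L'^{(k)}=\mathcal L^{(k)}$ and $\xi\cdot\mathcal E\simeq0$, so (D.1) applies.

In the exchange sector a covariant $X$ is zero or a space translation of the antiferromagnet, and leaves $\mathcal L$ invariant. Under the second hypothesis of (I), $X=0$, because time translation is odd under time reversal and no other generator is invariant.

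In both cases $\tilde\xi=X+\mathcal M\,\mathcal E[\mathcal L]$ is a symmetry of the full $\mathcal L$, since $\mathcal M$ is skew-adjoint. Preceding our redefinition by the flow of $-\eta^k\tilde\xi$ gives one which still takes $\mathcal L$ to $\mathcal L'$ and starts at order $k+1$. By induction the two normal forms agree at every order.

## References

[1] S. Coleman, J. Wess and B. Zumino, Phys. Rev. 177 (1969) 2239; C. Callan, S. Coleman, J. Wess and B. Zumino, ibid. 2247.

[2] H. Leutwyler, Phys. Rev. D 49 (1994) 3033.

[3] J. M. Román and J. Soto, arXiv:cond-mat/9709298.

[4] H. Watanabe and H. Murayama, arXiv:1402.7066.

[5] J. O. Andersen, T. Brauner, C. P. Hofmann and A. Vuorinen, JHEP 08 (2014) 088, arXiv:1406.3439.

[6] D. B. Litvin, Acta Cryst. A 33 (1977) 279; L. Šmejkal, J. Sinova and T. Jungwirth, Phys. Rev. X 12 (2022) 031042.

[7] O. Gomonay et al., arXiv:2403.10218.

[8] B. Henning, X. Lu, T. Melia and H. Murayama, arXiv:1706.08520.

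[9] L. Gráf, B. Henning, X. Lu, T. Melia and H. Murayama, arXiv:2009.01239.

[10] A. Kobach and S. Pal, arXiv:1704.00008; Y.-K. Li, Y.-N. Wang and J.-H. Yu, arXiv:2602.12263.

[11] I. M. Anderson, Contemp. Math. 132 (1992) 51.

[12] G. Barnich, F. Brandt and M. Henneaux, Phys. Rep. 338 (2000) 439.

[13] V. E. Zakharov and E. I. Schulman, Physica D 29 (1988) 283.
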